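\documentclass[preprint,amsmath,amssymb,prb]{revtex4}

\begin{document}

\title{Layering cascades in Ising metamagnetic films: the complete low-temperature phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thin Ising metamagnets are minimal models of antiferromagnetically coupled multilayers. For an even number of layers, simulations have found three phases separated by two field-driven transitions. We determine the low-temperature phase diagram rigorously, for every thickness $L=2n\geq4$ and all values of the interlayer coupling $J_z$ and the in-layer coupling $J$. The three-phase diagram is correct if and only if $J_z<4J$. For $J_z\geq4J$ there are exactly $n+\lceil n/2\rceil-1$ transitions, all of first order. After a surface layer has reversed, an antiphase wall moves step by step to the middle of the film. The remaining antiparallel layers then reverse one at a time, so that the mirror symmetry is alternately broken and restored. We obtain the asymptotic positions of the transitions and the widths of the new phases. We also prove, for any thickness and couplings, that a layer cannot reverse continuously below $T^*=2J/\ln\mu>2.02J$, where $\mu$ is the connective constant of the square lattice. This bounds from below the temperatures at which the discontinuous lines can end.
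\end{abstract}

\maketitle

\section{Introduction}

Ferromagnetic films that are coupled antiferromagnetically across thin spacers are of interest for magnetic recording, and their couplings can be adjusted during growth.\cite{Full03,Hell03} If the anisotropy is strong, a magnetic field reverses such a multilayer in discrete steps.\cite{Hell03,Ross04} The simplest description that includes thermal fluctuations is the Ising metamagnet, whose bulk phase diagram has been known for a long time.\cite{Kinc75,Herr93}

Chou and Pleimling\cite{Chou11} simulated this model in film geometry, with an even number of layers. Between the antiferromagnetic and paramagnetic phases they found one intermediate phase, in which a surface layer has turned into the field direction. For eight layers and equal couplings, their surface transition line ends at $T=2.50(5)$, $B=0.98(1)$, and their upper line has a tricritical point at $T=2.20(1)$, $B=1.96(1)$. Mayberry, Tauscher, and Pleimling\cite{Mayb14} recovered the same three phases when every layer is replaced by several ferromagnetically coupled ones. Related films have been treated by cluster variation, mean-field theory, series, and simulations.\cite{Diaz00,Selk02}

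The phase diagrams of Refs.~\onlinecite{Chou11,Mayb14} are numerical and refer to equal couplings. Energy alone does not determine them. Reversing a surface layer creates a pair of parallel layers, an antiphase wall, which can be moved through the film at no cost. Such walls are familiar from studies of classical spin chains and few-layer magnets.\cite{Mich99,Lei21} At saturation the degeneracy is even larger. Entropy has to select among these states, and we are not aware of a solution of this problem for the Ising film.

Several tools for such a selection exist. Fisher and Selke\cite{Fish80} resolved a multiphase point with series of arbitrary order, Fisher and Szpilka\cite{Fish87} recast this in terms of interacting walls, and Bricmont and Slawny\cite{Bric89} gave a rigorous theory of dominant ground states. Interfaces near an attractive substrate undergo layering transitions,\cite{Duxb85} which have been proved for the solid-on-solid model.\cite{Alex11,Laco20} Phase coexistence has also been proved for Ising models in alternating fields.\cite{Nard99,Gonz16,Jian26}

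In this paper we combine these ideas to find all low-temperature phases of the metamagnetic film. This proves the sequence of Ref.~\onlinecite{Chou11} for $J_z<4J$. For $J_z\geq4J$ it is replaced by a sequence whose length grows linearly with the thickness. A second, nonperturbative argument shows that layer reversals remain discontinuous up to a temperature close to the simulated end points.

The paper is organized as follows. Section II defines the model and sets up a controlled low-temperature expansion. In Section III we state the phase diagram, derive it, and then turn to higher temperatures. Section IV discusses the results and their limits.

\section{Model and methods}

We place spins $S_{i,z}=\pm1$ on $L=2n\geq4$ infinite square layers, with $i\in\mathbb Z^2$ and $z=1,\dots,L$. The Hamiltonian is
\begin{equation}
\mathcal H=-J\sum_{z,\langle i,i'\rangle}S_{i,z}S_{i',z}+J_z\sum_{i,\,z<L}S_{i,z}S_{i,z+1}-B\sum_{i,z}S_{i,z},
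\end{equation}
with $J,J_z>0$, $B\geq0$, and $k_B=1$. A pure phase is a Gibbs state that is invariant and ergodic under translations parallel to the layers. The symbols $O$ and $o$ refer to $T\to0$ at fixed $L,J,J_z$. They are uniform in $B$ over the range under discussion.

The spins above a site $i$ form a column. We describe it by its \emph{stacking}, the set $A$ of layers in which it points down. Let
\begin{equation}
u=e^{-8J/T},\quad q=e^{-2J_z/T},\quad a=e^{2(2J_z-B)/T},\quad y=aq=e^{-2(B-J_z)/T}.
\end{equation}
Relative to the all-up column, an isolated column has the weight
\begin{equation}\label{w}
w(A)=a^{|A|}q^{b+2d},
\end{equation}
where $b$ counts down surface spins and $d$ counts pairs of adjacent down spins. Neighboring columns pay $2J$ for every layer in which they differ. The down spins form $|A|-d$ runs, which require at least $|A|-d+1-b$ up spins. Hence $|A|\leq n-1+c$ with $c=\lceil(b+d)/2\rceil$, and
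\begin{equation}\label{wb}
w(A)\leq a^{n-1}y^{c}q^{b+2d-c}\qquad(a\geq1).
\end{equation}

We need the antiferromagnetic stacking $\mathrm{AF}=\{1,3,\dots,L-1\}$ and, for $r,s\geq0$ with $r+s\leq n-1$, the stackings
\begin{equation}
\langle r,s\rangle=\{2,4,\dots,2r\}\cup\{L+1-2s,\dots,L-3,L-1\}.
\end{equation}
Two families will be important:
\begin{equation}
W_k=\langle k-1,n-k\rangle\quad(1\leq k\leq n),\qquad
P_m=\big\langle\lfloor m/2\rfloor,\lceil m/2\rceil\big\rangle\quad(0\leq m\leq n-1).
\end{equation}
The wall state $W_k$ has its parallel pair in the layers $2k-1$ and $2k$, and its mirror image is $W_{n+1-k}$. The state $W_1$ is the intermediate phase of Ref.~\onlinecite{Chou11}, and $P_0$ is the paramagnet.

Equations (\ref{w}) and (\ref{wb}) give the ground states. They are AF and its mirror image for $B<J_z$, the $n$ wall states for $J_z<B<2J_z$, and $P_0$ for $B>2J_z$. At $B=J_z$ the first two groups are degenerate. At $B=2J_z$ every stacking with $b=d=0$ is a ground state.

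We regard the film as a two-dimensional model of columns. Near a given field, the ground states at that field serve as reference states. Any other column, and any pair of unequal neighboring columns, costs a positive energy, so the Peierls condition holds. Finitely many such neighborhoods cover the field axis. For small $T$, Pirogov--Sinai theory\cite{Zahr84,Borg89,Borg95} then provides the following facts, with a constant $\gamma>0$.

(P1) Every reference stacking $A$ has a gas of contours $Y$ with truncated weights. These weights are continuously differentiable in $\ln a$, and they and their derivatives are bounded by $e^{-\gamma|Y|/T}$. We write $G_A$ for $\ln w(A)$ plus the pressure of this gas.

(P2) The pure phases correspond exactly to the stackings that maximize $G_A$. In the phase $A$ the columns equal $A$ outside rare finite islands.

(P3) The truncation does not change the weight of $Y$ if $(\max_{A'}G_{A'}-G_A)\,\mathrm{diam}\,Y\leq\gamma$.

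Mirror images have the same $G_A$. To compute $G_A$ we use the ordinary low-temperature series. A polymer $\Gamma$ is a connected set of spins flipped with respect to $A$. Its weight is
\begin{equation}
\prod_z x_z^{p_z}\prod_i\frac{w(A\triangle\Gamma_i)}{w(A)},\qquad x_z=u^{1/4},
\end{equation}
where $p_z$ is the number of bonds it breaks in layer $z$ and $\Gamma_i$ is the set of layers it flips in column $i$. The series $\psi_A$ for the logarithm of the partition function per column is a sum over clusters of touching or overlapping polymers.

In a cluster we add the $p_z$ of the polymers and count flips with multiplicity. Thus $p_z=4$ means one flip, and $p_z=6$ means two adjacent flips, a domino. The \emph{range} $\{z:p_z>0\}$ is an interval. A cluster depends on $A$ only within its range and the two adjoining layers. We keep the terms of order $\sum_zp_z/4<M=5L$, so all sums are finite.

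\medskip\noindent\textbf{Lemma 1.} \emph{There is an $\epsilon>0$ such that, if $\ln w(A)$ is within $\epsilon$ of its maximum,}
\begin{equation}
G_A=\ln w(A)+\psi_A+O(u^M).
\end{equation}
\emph{The same holds after one derivative with respect to $\ln a$.}

\emph{Proof.} Let $Z_{N,N'}$ be the partition function of an $N\times N'$ rectangle with boundary condition $A$, divided by $w(A)^{NN'}$. As in the finite-lattice method,\cite{Neef77} consider
\[
X=\ln Z_{N,N}-\ln Z_{N-1,N}-\ln Z_{N,N-1}+\ln Z_{N-1,N-1}.
\]
In a cluster expansion, $X$ counts exactly once every translation class of clusters that fits into the $N\times N$ square. Fix $N$ large and then $\epsilon$ small. By (P1) and (P3) no contour in the square is truncated. By (P1) the contour clusters that do not fit contribute $O(u^M)$. Hence $G_A=\ln w(A)+X+O(u^M)$.

On the other hand, the four partition functions are polynomials in $u^{1/4}$ with constant term 1 and bounded coefficients. All polymer clusters of order less than $M$ fit into the square, so Taylor's theorem gives $X=\psi_A+O(u^M)$. Both remainder bounds also hold for the derivative. $\square$

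\medskip
We shall use three properties of the series.

(S1) Let $A$ be a wall state, with $a\geq1$ and $y\leq1+O(u)$, or let $A$ have $b=d=0$, with $a=1+O(u)$. By (\ref{w}) and (\ref{wb}), every column factor $w(A\triangle\Gamma_i)/w(A)$ is $O(1)$. It is $O(y)$ if the flipped column has a down surface spin. It is $O(yq)$ if the column has two adjacent down spins, in which case we call the column \emph{bad}.

(S2) If $p_z=4$, the coefficient of $\prod x_{z'}^{p_{z'}}$ is a product $\lambda(\mathbf p_{<z})\rho(\mathbf p_{>z})$. Here $\lambda$ depends only on the layers $\leq z$, and $\rho$ only on the layers $\geq z$. Indeed, the coefficient of $x_z^4$ is a ratio of partition functions in which layer $z$ is frozen, with and without one flip, and a frozen layer decouples its two sides.

(S3) Differentiation with respect to $\ln a$ multiplies each term by a bounded integer. Term-by-term estimates can therefore be differentiated.

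\section{Equilibrium properties}

\subsection{The phase diagram}

We list phases up to mirror images.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $L=2n\geq4$ and $J,J_z>0$ there is a $T_0>0$ such that, for $0<T<T_0$, an increasing field produces the sequence}
\begin{align}
&\mathrm{AF}\to W_1\to P_0 &&(J_z<4J),\label{seqa}\\
&\mathrm{AF}\to W_1\to\dots\to W_{\lceil n/2\rceil}=P_{n-1}\to P_{n-2}\to\dots\to P_0 &&(J_z\geq4J).\label{seqb}
\end{align}
\emph{Every arrow is a first-order transition at a single field, where the two adjacent phases coexist. There are no other pure phases. The first transition takes place at}
\begin{equation}\label{Bs}
B=J_z-\tfrac T2(uq+u^2)[1+o(1)].
\end{equation}
\emph{The last transition in (\ref{seqa}) and all transitions $P_m\to P_{m-1}$ in (\ref{seqb}) take place at}
\begin{equation}\label{Bsat}
B=2J_z-\tfrac T2u[1+o(1)].
\end{equation}
\emph{In (\ref{seqb}) the fields $B_k$ of the transitions $W_k\to W_{k+1}$ satisfy}
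\begin{equation}\label{Bk}
B_k=J_z+4J+O(T\sqrt u),\qquad B_{k+1}-B_k=Tu^k[1+o(1)].
\end{equation}
\emph{For $1\leq m\leq n-2$ the phase $P_m$ occupies a field interval of width}
\begin{equation}\label{width}
\tfrac T2\big(u^{L-2m-2}+\chi_m\kappa u^{m-1}\big)[1+o(1)],\qquad \kappa=u-q+4u^{3/2},
\end{equation}
\emph{where $\chi_m=1$ for even $m$ and $\chi_m=0$ for odd $m$.}

\medskip
For eight layers and $J_z\geq4J$ there are thus six phases:
\[
\begin{array}{ccccc}
{-}{+}{-}{+}{-}{+}{-}{+}&\to&{+}{+}{-}{+}{-}{+}{-}{+}&\to&{+}{-}{+}{+}{-}{+}{-}{+}\\
\to\ {+}{-}{+}{+}{+}{+}{-}{+}&\to&{+}{+}{+}{+}{+}{+}{-}{+}&\to&{+}{+}{+}{+}{+}{+}{+}{+}
\end{array}
\]
The next four subsections prove the theorem.

\subsection{The surface transition and weak interlayer coupling}

By (P1) and (P2), a stable stacking has $\ln w$ within $o(1)$ of its maximum. Lemma 1 improves this to $Cu$, with a constant $C\geq2$. Therefore AF competes with the wall states only in the \emph{surface window} $|\ln y|\leq Cu$. The stackings with $b=d=0$ compete in the \emph{saturation window} $|\ln a|\leq Cu$. Between the windows only wall states can be stable. At lower fields the phase is AF, and at higher fields it is $P_0$.

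The clusters within a single layer sum to $\phi(t)=ut+O(u^{3/2}t^2)$, where $t$ is the column factor of one flip. For an interior down layer $t=1/a$. For an up layer with $\nu$ down neighbors, $t=aq^{2\nu}$ in the interior and $t=aq^{2\nu+1}$ at a surface. Clusters that involve several layers are $O(u^2)$.

We first reduce the number of competitors in the saturation window. A \emph{stack} is a maximal sequence of down layers at spacing two. Let $h$ be the number of stacks that contain neither layer 2 nor layer $L-1$. Since $L$ is even, no stack contains both. The number of interior up layers without a down neighbor is then $L-2-2|A|-h$, so that
\begin{equation}\label{first}
G_A=|A|\ln a+u(L-2-|A|-h)+o(u).
\end{equation}
Every possible value of $|A|$ can be realized with $h=0$. A stable stacking thus has $h=0$, which means that it is of the form $\langle r,s\rangle$.

Counting the different types of layers in $\langle r,s\rangle$ gives
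\begin{align}
G_{\langle r,s\rangle}&=K+(r+s)\Theta-\eta\sigma+O(u^2),\label{single}\\
\sigma&=\phi(aq)-\phi(aq^2)-\phi(aq^3)+\phi(aq^4)=uy[1+o(1)].\nonumber
\end{align}
Here $\eta$ is the number of nonzero entries among $r$ and $s$, and $\Theta=\ln a+\phi(1/a)+\phi(aq^4)-2\phi(a)$. The letter $K$ always denotes a term that is common to the stackings being compared. For wall states $r+s$ is fixed, and (\ref{single}) holds in and between the windows. Whenever $u=o(y)$, it selects $W_1$ and $W_n$, the only wall states with $\eta=1$.

This applies in the surface window, where it remains to compare $W_1$ with AF. Ranges contained in $[3,L]$ cancel. The range $\{1\}$ gives $\phi(y)-\phi(1/y)=O(u|\ln y|)$. The range $\{2\}$ gives $\phi(aq^2)-\phi(aq^4)=uq[1+o(1)]$. The range $\{2,3\}$ gives $u^2[1+o(1)]$, from moving a down spin of $W_1$ to layer 2. All other terms are $O(u^2q+u^3)$. Hence
\[
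G_{W_1}-G_{\mathrm{AF}}=-[1+O(u)]\ln y+(uq+u^2)[1+o(1)].
\]
The derivative with respect to $\ln y$ is $-1+O(u)$. There is thus a single first-order transition, located at (\ref{Bs}).

Now let $J_z<4J$. Then $u=o(q)$, so $u^2=o(\sigma)$ at all fields up to and including the saturation window. Between the windows the phase is $W_1$. In the saturation window, (\ref{single}) shows that for $m=r+s\geq1$
\[
G_{\langle r,s\rangle}-\frac{m}{n-1}G_{W_1}-\Big(1-\frac m{n-1}\Big)G_{P_0}=-\Big(\eta-\frac m{n-1}\Big)\sigma+O(u^2).
\]
This is negative except for $W_1$ and $W_n$, so only these and $P_0$ can be stable. The difference $G_{W_1}-G_{P_0}$ has slope $n-1+O(u)$ in $\ln a$. By (\ref{first}) it vanishes at $\ln a=u[1+o(1)]$. This proves Theorem 1 for $J_z<4J$.

\subsection{Interactions between surfaces, interfaces, and walls}

In the next three subsections, including this one, $J_z\geq4J$, that is, $q\leq u$. Terms of high order now matter, and we organize them following Fisher and Szpilka.\cite{Fish87}

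The stacking $\langle r,s\rangle$ consists of three periodic patterns (alternating, all up, alternating) and four defects. The defects are the surfaces at the layers $1$ and $L$ and the interfaces at the up layers $2r+1$ and $L-2s$. When we compare wall states only, we merge the two interfaces into one defect, the wall.

Number the defects consecutively. Let $\psi_{\alpha\beta}$ be the series for the stacking in which only the defects $\alpha,\dots,\beta$ are kept and the adjoining patterns are continued indefinitely. Let $\psi_{\alpha+1,\alpha}$ be the series for the pattern between the defects $\alpha$ and $\alpha+1$. Range by range, define the interactions
\begin{equation}
\Phi_{\alpha\beta}=\psi_{\alpha\beta}-\psi_{\alpha+1,\beta}-\psi_{\alpha,\beta-1}+\psi_{\alpha+1,\beta-1}\qquad(\alpha<\beta).
\end{equation}
The four terms cancel in pairs unless the range reaches from defect $\alpha$ to defect $\beta$. In particular, the interaction that involves both surfaces is $O(u^L)$. By telescoping,
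\begin{equation}\label{tele}
\psi_A=\sum_{\alpha<\beta}\Phi_{\alpha\beta}+\sum_\alpha\psi_{\alpha\alpha}-\sum_\alpha\psi_{\alpha+1,\alpha}.
\end{equation}
Moving an interface by two layers replaces one period of one pattern by two layers of the other. The last two sums together are therefore affine in $r+s$. For wall states they are independent of the position of the wall.

The bounds (S1) apply to the auxiliary stackings too. In the saturation window these have $b=d=0$. For wall states, any finite part of them is part of a wall state of a thicker film.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\Phi$ be an interaction whose first defect is the surface $z=1$ and whose last defect is an interface or a wall beginning at layer $\ell$. Then}
\begin{align}
\Phi&=g\,u^\ell\Delta+O(u^{\ell+2}+u^{\ell+1/2}y^2),\label{Phi}\\
\Delta&=y(1-q)-u-4u^{3/2}/a+O(u^2),\label{Delta}
\end{align}
\emph{where $g=O(1)$. If the two defects are consecutive, then $g=1+o(1)$.}

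\emph{Proof.} Clusters with $p_1=0$ cancel, so we can write $\Phi=V-V'$. Here $V$ collects the clusters with $p_1>0$ in the presence of the surface. The series $V'$ collects those with $p_1>0$ when the alternating pattern continues to $z\leq0$. In both we take the difference between the stackings with and without the last defect. Only ranges containing $[1,\ell]$ contribute.

In $V$, each flip in layer 1 carries a factor $O(y)$. In $V'$, layer 0 points down, so a flip in layer 1 is either accompanied by a flip in layer 0 or lies in a bad column. Besides the factors $u^{p_z/4}$ for $z\geq1$, the terms therefore carry the factors
\begin{equation}\label{ends}
\begin{array}{c|cc}
 &p_1=4&p_1\geq6\\\hline
V&O(y)&O(y^2)\\
V'&\ O(u+yq)\ &\ O(u^{3/2}+yq)
\end{array}
\end{equation}
Since $yq\leq y^2+u^2$, the terms with $p_1\geq6$ are within the error in (\ref{Phi}).

By (S2) the terms with $p_1=4$ sum to $u(\lambda-\lambda')\,\delta\rho$, where
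\[
\lambda=y,\qquad\lambda'=a[q^2+(1-q^2)\pi_0],\qquad\rho=q^2+(1-q^2)\pi_2 .
\]
Here $\pi_z$ is the series for the probability that a given spin of layer $z$ points up when layer 1 is frozen, and $\delta\rho$ is the change of $\rho$ caused by the last defect. The single flip and the four dominoes through the given site yield
\[
\lambda'=yq+(1-q^2)(u+4u^{3/2}/a)+O(u^2).
\]
The remainder is controlled by (S1), because $u\lambda'$ is the sum of the terms with $p_1=4$, $p_2=0$ for a wall in the layers 1 and 2. Thus $\Delta=\lambda-\lambda'$ obeys (\ref{Delta}).

For $\ell=1$ the defect reverses layer 2, and $\delta\rho=1+o(1)$. For $\ell>1$ only clusters that reach from layer 2 to layer $\ell$ contribute, so $\delta\rho=O(u^{\ell-1})$. If the defects are consecutive, just one cluster of this order has no bad column. It is the straight line of flips from layer 2 to layer $\ell$ in the presence of the defect, and its column factor is 1. $\square$

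\subsection{The motion of the wall}

Let $U_k=V_k-V_k'$ be the interaction between the surface $z=1$ and the wall of $W_k$, for which $\ell=2k-1$. By (\ref{tele}), $G_{W_k}=K+U_k+U_{n+1-k}+O(u^L)$. For $1\leq k<\lceil n/2\rceil$ we consider
\begin{equation}\label{D}
D_k=G_{W_k}-G_{W_{k+1}}=U_k-U_{k+1}+U_{n+1-k}-U_{n-k}+O(u^L).
\end{equation}
Here $n-k\geq k+1$ and $L\geq4k+2$. Lemma 2 therefore gives
\[
D_k=u^{2k-1}\big\{\Delta[1+o(1)]+O(u^2+u^{1/2}y^2)\big\}.
\]
In the surface window $\Delta=1+o(1)$. At $\ln a=Cu$ we have $\Delta=-\kappa+O(u^2)$, and $\kappa\geq4u^{3/2}$. Hence $D_k$ changes sign between the windows, and all its zeros satisfy $y=u+O(u^{3/2})$. This is the first formula in (\ref{Bk}).

We may now assume $u/2\leq y\leq2u$. By (\ref{ends}), the leading terms of $V_k$ and $V_k'$ are the straight lines through $[1,2k-1]$ and $[0,2k-1]$. Their column factors are $y$ and 1, so
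\begin{equation}\label{VV}
V_k=u^{2k-1}y[1+o(1)],\qquad V_k'=u^{2k}[1+o(1)].
\end{equation}
By (S3),
\begin{equation}\label{slope}
\partial D_k/\partial\ln y=u^{2k-1}y[1+o(1)]>0.
\end{equation}
Thus $D_k$ has a unique zero $B_k$, and it is positive exactly for $B<B_k$.

It remains to order the $B_k$, whose expansions agree to high order. In the solid-on-solid model such splittings are caused by excitations with a cross section of two sites.\cite{Alex11,Laco20} The next lemma isolates the same effect here. It removes all lower orders at once by exchanging tails, as in the Karlin--McGregor argument.\cite{Karl59}

\medskip\noindent\textbf{Lemma 3.} \emph{For $u/2\leq y\leq2u$ and $1\leq k<n$,}
\begin{equation}\label{wron}
V_{k+1}V_k'-V_kV_{k+1}'=2u^{5k+1}y[1+o(1)].
\end{equation}

\emph{Proof.} Expand both products into pairs $(\mathbf p,\mathbf p')$, where $\mathbf p$ belongs to $V$ and $\mathbf p'$ to $V'$. Pairs of total order at least $M$ are negligible.

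Suppose that $p_z=p_z'=4$ for some $z\in[1,2k-1]$, and take the smallest such $z$. In the factorization (S2) at this layer, the left factors do not depend on the position of the wall. The right factors do not depend on the presence of the surface. Exchanging $\mathbf p_{>z}$ and $\mathbf p'_{>z}$ therefore maps a term of the first product to an equal term of the second. The exchange is an involution, so all such pairs cancel.

The remaining pairs have $p_z+p_z'\geq10$ for $1\leq z\leq2k-1$. The factor with index $k+1$ also has flips in the layers $2k$ and $2k+1$. Together these layers contribute at most
\[
u^{5(2k-1)/2+2}=u^{5k-1/2}.
\]
By (\ref{ends}) there is a further factor $O(u^3)$ if $p_1\geq6$, and $O(u^{5/2})$ if $p_1=4$ and $p_1'\geq6$. All terms are thus $O(u^{5k+2})$. A term is $o(u^{5k+2})$ unless the following conditions hold: $p_1=4$, $p_0'=p_1'=6$, all the above bounds on $\mathbf p$ and $\mathbf p'$ are attained, no other layer contains flips, and no column is bad.

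Without bad columns, every flip in an up layer is accompanied, in the same column and polymer, by flips in the adjacent down layers. An up layer thus contains at most as many flips as an adjacent down layer. In each of the layers $1,\dots,2k-1$ the two clusters contain either $(1,2)$ or $(2,1)$ flips, and layer 1 has $(1,2)$. This propagates from an up layer to the next layer because the second cluster needs two flips there. It propagates from a down layer to the next because the first cluster can have only one flip there.

The second cluster therefore has a domino in the up layer $2k-1$. If its index were $k+1$, layer $2k$ would point down and would need two flips, whereas $p'_{2k}=4$. So its index is $k$, and it is a straight prism of dominoes through $[0,2k-1]$ in the presence of the wall. The two orientations give $2u^{3k}$. The first cluster is the straight line through $[1,2k+1]$ in the presence of the wall, with weight $u^{2k+1}y$. Their product is (\ref{wron}). $\square$

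\medskip
Set $R_k=V_k/V_k'$, so that $U_k=V_k'(R_k-1)$. For $y=u[1+o(1)]$, Lemma 3 and (\ref{VV}) give
\[
R_{k+1}-R_k=2u^k[1+o(1)].
\]
In particular $R_{k'}=R_k+O(u^k)$ for $k'>k$, and (\ref{D}) becomes
\[
D_k=V_k'\big\{(R_k-1)[1+O(u^2)]+O(u^{k+2})\big\}.
\]
At $B=B_k$ we thus have $R_k-1=O(u^{k+2})$, and so $R_{k+1}-1=2u^k[1+o(1)]$. If $k+1<\lceil n/2\rceil$, it follows that
\[
D_{k+1}(B_k)=2u^{3k+2}[1+o(1)]>0.
\]
By (\ref{slope}), $D_{k+1}$ vanishes after $\ln y$ has decreased by $2u^k[1+o(1)]$. This is the second formula in (\ref{Bk}).

The $B_k$ are therefore strictly increasing, and the maximum of $G_{W_k}$ passes through $k=1,\dots,\lceil n/2\rceil$ in turn. Each step is of first order by (\ref{slope}).

\subsection{The approach to saturation}

In the saturation window $y=O(u)$ and $\Delta=-\kappa[1+o(1)]$. The two interfaces of $\langle r,s\rangle$ delimit $2j$ up layers, where $j=n-r-s\geq1$. By Lemma 2, a surface interacts with the nearer interface through
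\[
I_r=-\kappa u^{2r+1}[1+o(1)],
\]
and the interaction that extends to the farther interface is $O(\kappa u^{2r+2j})$.

The interaction $F_j$ between the two interfaces requires flips in all $2j$ layers. At order $u^{2j}$, the only term without a bad column is a vertical line of $2j$ one-spin polymers in the all-up stacking. Its cluster coefficient is $(-1)^{2j-1}$, so
\[
F_j=-u^{2j}[1+o(1)].
\]
Equation (\ref{tele}) now reads
\begin{equation}\label{sat}
G_{\langle r,s\rangle}=K+(r+s)\Theta'+I_r+I_s+F_j+O\big(\kappa u^{2j}(u^{2r}+u^{2s})+u^L\big),
\end{equation}
with $\Theta'$ independent of $r$ and $s$. All three pair interactions are repulsive.

If $s\geq r+2$, Eq.~(\ref{sat}) gives
\[
G_{\langle r+1,s-1\rangle}-G_{\langle r,s\rangle}=\kappa u^{2r+1}[1+o(1)]>0.
\]
The error $u^L$ is negligible here because $2r+2\leq n-1$. At fixed $r+s=m$ the maximum is therefore attained only by $P_m$ and its mirror image.

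Next we form second differences in $m$. The terms $I$ cancel exactly for odd $m$. For $m=2r$ they give $I_{r+1}+I_{r-1}-2I_r$. The leading term $F$ is $F_{n-m-1}$, and it dominates the errors in (\ref{sat}). For $1\leq m\leq n-2$ we obtain
\begin{equation}\label{conc}
G_{P_{m+1}}+G_{P_{m-1}}-2G_{P_m}=-\big(u^{L-2m-2}+\chi_m\kappa u^{m-1}\big)[1+o(1)]<0.
\end{equation}

Each difference $G_{P_m}-G_{P_{m-1}}$ has slope $1+O(u)$ in $\ln a$. By (\ref{first}) its unique zero lies at $\ln a=u[1+o(1)]$, which is (\ref{Bsat}). By (\ref{conc}) these zeros increase strictly with $m$, and their spacings give (\ref{width}). With increasing field the phases $P_{n-1},\dots,P_0$ thus appear one after the other. This completes the proof of Theorem 1.

\subsection{Higher temperatures}

The temperature $T_0$ is not explicit. The following bound is, and it does not depend on $L$ or $J_z$. Let $c_D$ be the number of $D$-step self-avoiding walks on the square lattice, and let $\mu=\lim c_D^{1/D}$. Since $\mu\leq2.6792$,\cite{Poni00}
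\begin{equation}
T^*=\frac{2J}{\ln\mu}>2.02\,J.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{For $0<T<T^*$ and any $L$, $J_z$, and $B$, every layer of a pure phase contains exactly one infinite cluster of equal spins. The signs of these clusters define the stacking of the phase. Suppose that a continuous path in the region $0<T<T^*$ joins two points whose phases have different stackings, up to mirror images. Then at some point of the path two pure phases coexist whose stackings are neither equal nor mirror images.}

\emph{Proof.} We first derive a Peierls bound without using spin-flip symmetry. The method is the standard reflection argument.\cite{Froh78,Lieb94} Let the layers be $N\times N$ tori with even $N$. Multiply the in-layer couplings by signs $\varepsilon_e$, and call the partition function $Z(\varepsilon)$. Cut the torus into two halves by a pair of planes that bisect in-layer bonds. On every cut bond write
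\[
e^{\varepsilon JSS'/T}=\cosh(J/T)+\varepsilon SS'\sinh(J/T).
\]
Expanding and applying the Cauchy--Schwarz inequality gives $Z(\varepsilon)^2\leq Z(\varepsilon')Z(\varepsilon'')$. Here $\varepsilon'$ and $\varepsilon''$ are obtained by reflecting one half or the other and making the cut bonds positive.

Choose a maximizer of $Z$ with the fewest negative bonds. If it had a negative bond, we could cut through it. Then $\varepsilon'$ and $\varepsilon''$ would both be maximizers, and one of them would have fewer negative bonds. Hence $Z$ is maximal when all signs are positive.

Now reverse the signs on a set $E$ of in-layer bonds. This multiplies the weight of every configuration that breaks all of $E$ by $x^{-|E|}$, where $x=e^{-2J/T}$. Therefore
\begin{equation}\label{peierls}
\mathrm{Prob}(\text{all bonds of $E$ are broken})\leq x^{|E|}.
\end{equation}

We extend (\ref{peierls}) to any translation-invariant Gibbs state by a large-deviation argument of the kind used by Biskup and Koteck\'y.\cite{Bisk06} Let $\theta$ be the probability of the event in that state. Place $Q$ disjoint translates of $E$ in an $N\times N$ box, with $Q$ of order $N^2$, and let $X$ be the number of completely broken ones. On the torus, (\ref{peierls}) gives
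\[
\langle(1+t)^X\rangle\leq(1+tx^{|E|})^Q\qquad(t>0).
\]
In the box, the Gibbs state has density at most $e^{O(N)}$ with respect to the torus measure. Jensen's inequality thus yields
\[
Q\theta\ln(1+t)\leq Q\ln(1+tx^{|E|})+O(N).
\]
Letting $N\to\infty$ and then $t\to0$ gives $\theta\leq x^{|E|}$.

The broken bonds of a layer form connected contours on the dual lattice. A contour of diameter $D$ that surrounds the origin contains a $D$-step self-avoiding walk starting within distance $D+1$ of the origin. The probability of such a contour with $D\geq D_0$ is at most
\[
\mathrm{const}\sum_{D\geq D_0}D^2c_Dx^D.
\]
For $T<T^*$ we have $x\mu<1$. The sum then tends to zero as $D_0\to\infty$, uniformly on compact temperature intervals. Infinite contours are excluded in the same way.

The sites outside all contours thus form the unique infinite cluster. Its sign is constant in a pure phase, by ergodicity. This sign can be read off just outside the outermost contour around the origin, or at the origin if there is none. It is therefore approximated in probability, uniformly, by functions of finitely many spins.

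Consequently, a weak limit of pure phases with stacking $A$ is a translation-invariant Gibbs state that has the stacking $A$ almost surely. The same is true of its ergodic components. The set of points on the path at which $A$ or its mirror image occurs is therefore closed. These finitely many closed sets cover the path, and at least two of them are nonempty. Since the path is connected, two of them intersect. $\square$

\section{Discussion and conclusion}

We have found all pure phases of an Ising metamagnetic film with an even number of layers at low temperature. For $J_z<4J$, which includes the simulated case,\cite{Chou11} there are three. For $J_z\geq4J$ there are $n+\lceil n/2\rceil$, for instance six for $L=8$ and eight for $L=10$. The phase $P_m$ is mirror symmetric precisely when $m$ is even. The symmetry is thus repeatedly lost and regained on the way to saturation.

The threshold has a simple origin. A wall at the surface gains entropy from the flip of a surface spin, which costs $8J+2(B-J_z)$. In return it loses a local step toward the surface, which costs $16J$. The two balance at $B=J_z+4J$, and this field is reached before saturation if $J_z>4J$. In the borderline case $J_z=4J$, the domino term in (\ref{Delta}) decides in favor of the cascades.

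For $J=J_z=1$ the leading terms of (\ref{Bs}) and (\ref{Bsat}) give $B=0.975$ at $T=2.5$ and $B=1.97$ at $T=2.2$. These temperatures lie outside the range in which we control the expansion, but the values agree with the reported $0.98(1)$ and $1.96(1)$. Theorem 2 provides a rigorous comparison. Any route from the antiferromagnetic to the intermediate phase that avoids coexistence must reach $T^*>2.02J$, and the same holds for a route to the paramagnet. The simulated end points of the discontinuous lines lie at $2.50J$ and $2.20J$.

Some questions remain open. The temperature $T_0$ depends on $L$ and $J_z/J$, and we have not estimated it. We have not proved that the surface line ends inside the ordered region, nor that there is a tricritical point. Theorem 2 only bounds the temperatures at which a reversal can become continuous, and it does not exclude transitions that leave the stacking unchanged.

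The new phases could be tested by simulating films with, for example, $L=8$ and $J_z=6J$. By (\ref{slope}), the magnetization per column jumps by only $2u^{2k}[1+o(1)]$ at the transition $W_k\to W_{k+1}$, although two entire layers reverse. Such a study should therefore monitor the layer magnetizations.

\end{document}
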